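# Spin-spin moments of arbitrary order for the ferromagnetic random bond Potts model

Claude

*Autonomous unpublished manuscript*

PACS. 64.60Ak – Renormalization group studies of phase transitions.
PACS. 11.25Mj – Conformal field theory; algebraic structures.

**Abstract.** – The exponents $\Delta_p$ of the disorder-averaged moments $\overline{\langle\sigma(0)\sigma(R)\rangle^p}$ of the random bond Potts model are known as series in $\epsilon$, the distance to the Ising model. These series fail when $p\epsilon$ is of order one. We compute $\Delta_p$ for $\epsilon\to0$ with $p\epsilon$ fixed and arbitrary, at leading and next-to-leading order. This sums the two highest powers of $p$ at every order in $\epsilon$. The result is expressed through the finite-size gap of the pure model and an explicit free-fermion determinant. It comes from a saddle point which we show to be locally stable for all real $p\epsilon$. It gives $\Delta_p\propto\ln^2p$ for large positive moments and $\Delta_p\propto-p^2$ for large negative ones. Both laws are governed by a single amplitude, which we calculate. Two coefficients of the published second-order formula are also corrected.

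---

Ludwig [1] showed that each moment of the spin-spin correlation function of the critical random bond Potts model has its own exponent,
$$
\overline{\langle\sigma(0)\sigma(R)\rangle^p}\sim R^{-2\Delta_p}. \tag{1}
$$
He computed $\Delta_p$ to first order in a parameter $\epsilon$ which vanishes for the Ising model. Dotsenko, Picco and Pujol [2] carried the case $p=1$ to third order. The second order was obtained for $p=2$ by Dotsenko, Dotsenko and Picco [3], and for general $p$ by Lewis [4]. To our knowledge the latter is still the best published result for general $p$. Transfer matrix and Monte Carlo studies have confirmed the multiscaling [5–7].

No finite order of this expansion can describe high moments. The exponent $\Delta_p$ is concave in $p$ by Hölder's inequality, and it is non-decreasing because the correlation function is bounded. A truncated series is a polynomial in $p$ of degree at least two, and cannot have both properties at large $p$. For the 3-state model, Lewis estimated that his formula is limited to $p\le4$. In this letter we remove this limitation by keeping $p\epsilon$ fixed as $\epsilon\to0$. The disorder average is then a semiclassical integral, which we evaluate to one loop. The idea of such a limit on the cylinder is taken from the work of Badel, Cuomo, Monin and Rattazzi on operators of large charge [8]. The saddle point is an optimal fluctuation of the disorder in the sense of [9].

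We work in the framework of [1–4]: the replica theory is renormalizable, and its replica symmetric fixed point is conformally invariant. Within it, our formulas are exact statements on the coefficients of the $\epsilon$-expansion. Their use at finite $p\epsilon$ assumes, as in [8], that the saddle point continued from $p\epsilon=0$ remains dominant. We show that it is the only uniform saddle point and that it never becomes unstable. We do not exclude a distant non-uniform one.

The continuum model and its disorder distribution are
$$
H=H_0-\frac1{2\pi}\int d^2x\,m(x)\varepsilon(x),\qquad
P[m]\propto\exp\Big\{-\frac1{2\pi u_0}\int d^2x\,m^2(x)\Big\}. \tag{2}
$$
Here $H_0$ is the conformal theory of the pure $q$-state model, with Coulomb gas parameter $\alpha_+^2=\frac43-\epsilon$ [10]. The energy operator $\varepsilon$ has unit normalization, and $m>0$ is the ordered side. We use the variable
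$$
y=3\epsilon ,
$$
so that $\Delta_\varepsilon=1-y/2$, and $y=2/5$ for $q=3$. The coefficient of $\sigma$ in the product $\varepsilon\sigma$ is $D=\frac12+O(y^2)$ [3,10].

Averaging $n$ replicas gives the interaction $-\frac{u_0}{8\pi}\int\sum_{a\ne b}\varepsilon_a\varepsilon_b$. Its renormalization is known [1,2]. For $n=0$, at unit length scale, and with $\xi$ the logarithm of the scale,
$$
\frac1{u_0}=\frac1u-\frac1y+O(u),\qquad
\frac{du}{d\xi}=yu-u^2+\frac12u^3+\cdots,\qquad
\frac1{u_*}=\frac1y-\frac12+O(y). \tag{3}
$$
The coupling called $g$ in the final formulas of [3,4] is $u/2$.

The exponent $\Delta_p$ is the dimension of $\sigma_1\cdots\sigma_p$. It is therefore an energy on a cylinder of unit radius [11], with coordinates $x=(t,\theta)$. In the corresponding state, $p$ replicas are in $|\sigma\rangle$ and $n-p$ are in the vacuum $|0\rangle$. Let $Z_\sigma[m]$ and $Z_0[m]$ be the partition functions of one replica on a cylinder of length $T$, with these states at both ends. For $n=0$ and $T\to\infty$,
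$$
e^{-T\Delta_p}\sim\overline{(Z_\sigma/Z_0)^p}
=\int{\cal D}m\,\exp\Big\{-\frac1{u_0}\Big[\frac1{2\pi}\int d^2x\,m^2-pu_0\ln\frac{Z_\sigma[m]}{Z_0[m]}\Big]\Big\}. \tag{4}
$$
At fixed $pu_0$, a diagram with $L$ loops of the field $m$ is of order $u_0^{L-1}$. After renormalization its contribution has the form $u^{L-1}f_L(pu,y)$, with $f_L$ regular at $y=0$. Since $u_*\simeq y$,
$$
\Delta_p=\frac1yF_0(\lambda)+F_1(\lambda)+O(y),\qquad \lambda=py, \tag{5}
$$
and only $L=0$ and $L=1$ are needed. The term of order $y^k$ in $\Delta_p$ is a polynomial of degree $k+1$ in $p$. The function $F_0$ generates its coefficient of $p^{k+1}$, and $F_1$ that of $p^k$.

We begin with the tree diagrams. By translation invariance all their lines carry zero momentum, so they are summed by a uniform $m$. In that case $Z_i\sim e^{-TE_i}$ for $i=0,\sigma$, where the energies of the pure off-critical model are
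$$
E_i(m;y)=E_i(0;y)-2\pi\sum_{k\ge1}\frac1{k!}\Big(\frac m{2\pi}\Big)^k\int d^2x_2\cdots d^2x_k\,
\langle\varepsilon(0)\varepsilon(x_2)\cdots\varepsilon(x_k)\rangle_i^c . \tag{6}
$$
The only pole at $y=0$ is in the term $k=2$. It comes from the identity in the product $\varepsilon\varepsilon$ and is the same for both states. The gap is thus regular:
$$
\delta(m;y)\equiv E_\sigma-E_0=\delta(m)+y\,\delta_1(m)+O(y^2).
$$
With a prime denoting $\partial/\partial m$, the tree contribution and its saddle point equation are
$$
\Delta_p^{\rm tree}=\frac{m^2}{u_0}+p\,\delta(m;y),\qquad 2m+pu_0\,\delta'(m;y)=0. \tag{7}
$$

The function $\delta_1$ is the only quantity below that we do not give in closed form. It does not involve the disorder, and (6) determines its Taylor coefficients from Coulomb gas correlation functions. For $q=3$ the complete gap $\delta(m;y)$ is known in both phases from the thermodynamic Bethe ansatz [12]. Our explicit evaluations will need $\delta_1$ only at small and large $|m|$.

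At $y=0$ the model is a free Majorana fermion of mass $m$. Its momenta are integers in the state $|\sigma\rangle$ and half-odd integers in the vacuum [13]. We write
$$
{\sum_k}^*=\sum_{k\in\mathbb Z}-\sum_{k\in\mathbb Z+1/2},\qquad e_k=\sqrt{k^2+m^2}\quad(k\ne0),\qquad e_0=m,
$$
with a smooth cut-off understood in the sums. The zero mode keeps the sign of $m$ because the level is analytic in $m$. Then
$$
\delta(m)=-\frac12{\sum_k}^*e_k=\frac18-\frac m2+m^2\ln2-\frac34\zeta(3)m^4+\cdots. \tag{8}
$$
For $\mu>0$, Poisson summation gives
$$
\delta(\mu)=\frac{2\mu}\pi\sum_{j=1,3,\dots}\frac{K_1(2\pi j\mu)}j,\qquad \delta(-\mu)=\delta(\mu)+\mu . \tag{9}
$$
The leading term of (5) follows in parametric form:
$$
F_0=m^2+\lambda\,\delta(m),\qquad \frac1\lambda=-\frac{\delta'(m)}{2m}=\frac14{\sum_k}^*\frac1{e_k}. \tag{10}
$$
For $m=\mu>0$ the last sum alternates with decreasing terms, and lies between $0$ and $1/\mu$. For $m=-\mu$ it is lowered by $2/\mu$. Hence $\delta'<0$ everywhere, and $\lambda$ has the sign of $m$.

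We now compute the one-loop term, in which $u_0$ may be replaced by $u$. A fluctuation $\phi$ around the uniform value of $m$ has the quadratic action $\frac1{2\pi u}\int\phi\,(1+\Pi)\,\phi$, with kernel
$$
\Pi(x)=\frac{pu}{4\pi}\Big[\langle\varepsilon(x)\varepsilon(0)\rangle^c_0-\langle\varepsilon(x)\varepsilon(0)\rangle^c_\sigma\Big]. \tag{11}
$$
The correlation functions are those of the pure model at the value $m$. Let $(\omega,l)\in\mathbb R\times\mathbb Z$ be the momentum conjugate to $(t,\theta)$, and let $Q^2=\omega^2+l^2$. The Gaussian integral adds to $\Delta_p$ the quantity
$$
\frac12{\rm Tr}\ln(1+\Pi)=\frac12{\rm Tr}\,\Pi+J,\qquad
J=\frac12\sum_l\int\frac{d\omega}{2\pi}\Big[\ln\big(1+\Pi(\omega,l)\big)-\Pi(\omega,l)\Big], \tag{12}
$$
where traces are taken per unit length. The identity cancels in (11), so that $\Pi(x)$ is at most logarithmic at short distance when $y\to0$. Thus $J$ converges and can be evaluated at $y=0$. The term ${\rm Tr}\,\Pi=2\pi\,\Pi(x=0)$ must be computed at $y>0$.

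The coefficients of the operator product expansion do not depend on the state, and they are power series in $m|x|^{2-\Delta_\varepsilon}$ [14]. In $\varepsilon(x)\varepsilon(0)$, the leading operators after the identity are the stress tensor and $m\varepsilon$. Both come with the power $|x|^y$. For $y>0$, the difference of the two full correlation functions therefore vanishes as $x\to0$, and only the subtracted parts survive in (11). Using $\langle\varepsilon\rangle_i=-E_i'$ and then (7), we obtain
$$
\frac12{\rm Tr}\,\Pi=\frac{pu}4\big(E_\sigma'^{\,2}-E_0'^{\,2}\big)=-\frac m2\,\delta'-mE_0' . \tag{13}
$$

To find $E_0'$, let $\gamma(z)=\Gamma(z)/\Gamma(1-z)$. The vacuum term $k=2$ of (6), mapped to the plane, is
$$
-\frac{m^2}{4\pi}\int d^2z\,|z|^{\Delta_\varepsilon-2}|1-z|^{-2\Delta_\varepsilon}
=-\frac{m^2}4\,\gamma^2\Big(\frac12-\frac y4\Big)\gamma\Big(\frac y2\Big)
=-\frac{m^2}2\Big(\frac1y+2\ln2+O(y)\Big).
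$$
All higher terms tend to their free-fermion values. Hence
$$
-mE_0'=\frac{m^2}y+m^2h(m)+O(y),\qquad
h(m)=2\ln2+\sum_{k=\frac12,\frac32,\dots}\Big(\frac1{e_k}-\frac1k\Big). \tag{14}
$$
Inserting (3) in (7) produces the one-loop counterterm $-m^2/y$. It cancels the pole of (14), as renormalizability requires. Both terms contain the same $m$, the solution of (7) with $u_0\to u$, so the cancellation leaves no finite remainder.

It remains to find the kernel at $y=0$, where it is a fermion loop. With $P=(\nu,k)$ and $P'=P+(\omega,l)$,
$$
\Pi(\omega,l)=-\frac\lambda2{\sum_k}^*\int\frac{d\nu}{2\pi}\,\frac{P\cdot P'-m^2}{(P^2+m^2)(P'^2+m^2)} . \tag{15}
$$
This holds for $m>0$, and is continued to $m<0$ through $e_0=m$. As in the Gross-Neveu model [15], we write
$$
2(P\cdot P'-m^2)=(P^2+m^2)+(P'^2+m^2)-(Q^2+4m^2).
$$
By the saddle point equation (10), the first two terms contribute exactly $-1$ to $\Pi$. Therefore
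$$
1+\Pi=\frac\lambda4(Q^2+4m^2)\,b(m),\qquad
b(m)={\sum_k}^*\frac{e_k+e_{k+l}}{2e_ke_{k+l}\big[(e_k+e_{k+l})^2+\omega^2\big]}, \tag{16}
$$
where the dependence of $b$ on $(\omega,l)$ is implicit.

This form allows us to show that $1+\Pi>0$ for every momentum and every real $m$. At $m=0$ one has $\lambda=0$ and $\Pi=0$. Take next $m=\mu>0$. We combine the two denominators of (15) with a Feynman parameter $s$, exponentiate, and apply Poisson summation in $k$:
$$
b(\mu)=2\sum_{j=1,3,\dots}\int_0^\infty dv\,e^{-v\mu^2-\pi^2j^2/v}\int_0^1ds\,w(s)\cos(2\pi jls),\qquad w(s)=e^{-vQ^2s(1-s)} . \tag{17}
$$
For $l=0$ the inner integral is positive. For a non-zero integer $N=jl$, two integrations by parts give
$$
\int_0^1ds\,w\cos(2\pi Ns)=\frac1{(2\pi N)^2}\int_0^1ds\,\frac{d^2w}{ds^2}\,\big[1-\cos(2\pi Ns)\big],
$$
which is positive because $w$ is convex. So $b(\mu)>0$, and this settles the case $\lambda>0$.

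For $\lambda<0$ we need an upper bound. Replacing the cosine by 1 in (17) and undoing the Poisson summation gives an alternating series, which is bounded by its term $k=0$:
$$
b(\mu)\le\frac14\int_0^1ds\,{\sum_k}^*\big[k^2+\mu^2+Q^2s(1-s)\big]^{-3/2}\le\frac1{\mu(Q^2+4\mu^2)} . \tag{18}
$$
When $m$ changes sign, only the terms of (16) containing $e_0$ are modified. They give
$$
b(-\mu)=b(\mu)-\frac{2Q^2}{\mu\,(Q^4+4\mu^2\omega^2)}\le b(\mu)-\frac2{\mu(Q^2+4\mu^2)}<0 . \tag{19}
$$
Both $\lambda$ and $b$ are now negative, and again $1+\Pi>0$.

At zero momentum this inequality reads $2+\lambda\delta''>0$, so that $d\lambda/dm=(2+\lambda\delta'')/|\delta'|>0$. By (9), $\lambda\to\pm\infty$ as $m\to\pm\infty$. Equation (10) therefore has exactly one solution $m(\lambda)$ for each real $\lambda$, and this solution is locally stable.

We can now add (7) and (12) and set $u=u_*$. Since the tree term is stationary, the $O(y)$ shift of $m$ does not contribute at this order. The correction $-\frac12$ in $1/u_*$ contributes $-m^2/2$. Our main result is
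$$
\boxed{\;\Delta_p=\frac1y\Big[m^2+\lambda\,\delta(m)\Big]+\Big[\lambda\,\delta_1(m)+\Psi(m)\Big]+O(y)\;} \tag{20}
$$
for $y\to0$ at fixed $\lambda=py$, with $m=m(\lambda)$ given by (10) and
$$
\Psi(m)=m^2\Big[h(m)-\frac12\Big]-\frac m2\,\delta'(m)+J(m). \tag{21}
$$
The two brackets of (20) are $F_0$ and $F_1$. The function $\Psi$ is explicit through (8), (12), (14) and (16).

Let us first compare (20) with fixed-order perturbation theory. From (8) and (10),
$$
m=\frac\lambda{4(1+\lambda\ln2)}+O(\lambda^4),\qquad
F_0=\frac\lambda8-\frac{\lambda^2}{16(1+\lambda\ln2)}-\frac{3\zeta(3)}{1024}\lambda^5+O(\lambda^6). \tag{22}
$$
More generally, Lagrange inversion of (10), together with $dF_0/d\lambda=\delta(m)$, gives for every $k\ge1$ the coefficient of $y^kp^{k+1}$ in $\Delta_p$:
$$
-\frac2{(k+1)!}\,\frac{d^{k-1}}{dm^{k-1}}\Big(-\frac{\delta'(m)}2\Big)^{k+1}\bigg|_{m=0}.
$$

For $F_1$ we need $J$ at order $\lambda^2$. The connected critical Ising functions on the cylinder are
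$$
\langle\varepsilon\varepsilon\rangle_0^c=\frac1{2(\cosh t-\cos\theta)},\qquad
\langle\varepsilon\varepsilon\rangle^c_\sigma=\cos\theta\,\langle\varepsilon\varepsilon\rangle_0^c .
$$
To lowest order, then, $\Pi(x)=\lambda f(x)/8\pi$ with $f=(1-\cos\theta)/(\cosh t-\cos\theta)$. Let $\tau=\tanh(|t|/2)$. The averages of $f$ and $f^2$ over $\theta$ are $1-\tau$ and $\frac12(1-\tau)^2(2+\tau)$. Integrating over $t$,
$$
\int d^2x\,f=8\pi\ln2,\qquad \int d^2x\,f^2=4\pi\Big(2\ln2-\frac12\Big). \tag{23}
$$
The second integral gives
$$
J\simeq-\frac14{\rm Tr}\,\Pi^2=-\frac{\lambda^2}{32}\Big(2\ln2-\frac12\Big),\qquad \Psi=\frac m4-\frac{m^2}4+O(m^3).
$$
The function $\delta_1$ has no linear term, because $D=\frac12+O(y^2)$, and its constant term is the shift of the pure dimension $\Delta_\sigma$.

At order $y^2$ this determines the coefficients of $p^3$ and $p^2$. The coefficient of $p$ is fixed by the absence of a second-order correction at $p=1$ [2]. We find
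$$
\Delta_p=p\Delta_\sigma-\frac y{16}\,p(p-1)-\frac{y^2}{32}\,p(p-1)\Big[\frac12-4\ln2-2(p-2)\ln2\Big]+O(y^3). \tag{24}
$$
The first-order term is Ludwig's. In [4] the bracket is $\frac{11}{12}-4\ln2+B\,(p-2)$, with $B=(33-29\sqrt3\pi/3)/24$. The term $-4\ln2$ agrees, but the other two coefficients do not. Each can be checked separately.

The coefficient $B$ is a tree-level quantity, equal to $-\delta''(0)$. The exact Ising spectrum (8) gives $B=-2\ln2$. So does the first integral of (23), since $\int d^2x\,\Pi=\lambda\delta''/2$.

The constant $\frac{11}{12}$ comes from the term $-g^2/48$ in the anomalous dimension found in [3],
$$
\frac g4+\frac{\ln2}2(n-2)g^2-\frac{g^2}{48}.
$$
At $n=2$ and $y=0$ the replica theory is the Ashkin-Teller model. There the dimension $X(g)=1-g+\cdots$ of $\varepsilon_1+\varepsilon_2$ obeys $X(g)X(-g)=1$, and the dimension of $\sigma_1\sigma_2$ is $X/4$ [16]. The latter is thus $\frac14-\frac g4+\frac{g^2}8+\cdots$, so $1/48$ must be replaced by $1/8$. With $g_*=y/2+y^2/4$, this replacement turns $\frac{11}{12}$ into $\frac12$, in agreement with (24).

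Equation (22) also explains the breakdown noticed in [4]. Successive terms have the ratio $-py\ln2$, whose modulus reaches 1 at $p\approx3.6$ for $q=3$. As a rough illustration, one may write (24) with the denominator suggested by (22):
$$
\Delta_p\approx p\Delta_\sigma-\frac{y\,p(p-1)}{16\,[1+y(p\ln2-\frac14)]}.
$$
This is only an approximant to (20), meant for moderate $p$. For $q=3$, where $\Delta_\sigma=2/15$, it compares as follows with the Monte Carlo values of $2\Delta_p/p$ published in [6]:

| $p$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| approximant | 0.322 | 0.267 | 0.232 | 0.209 | 0.192 |
| ref. [6] | 0.315(5) | 0.269(4) | 0.237(4) | 0.213(3) | 0.195(3) |

We now turn to large $|\lambda|$, which no finite order can reach. Consider first $m=-\mu\to-\infty$. Up to exponentially small terms, $\delta=\mu$, $\lambda=-2\mu$ and $b(\mu)=0$. Equations (16) and (19) then give
$$
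1+\Pi=\frac{Q^2(Q^2+4\mu^2)}{Q^4+4\mu^2\omega^2}
=\frac{(\omega^2+l^2)(\omega^2+l^2+4\mu^2)}{[\omega^2+(e_l+\mu)^2]\,[\omega^2+(e_l-\mu)^2]} . \tag{25}
$$
The integrals over $\omega$ are elementary. In particular $\int\frac{d\omega}{2\pi}\Pi$ equals $\mu^2/e_l$ for $l\ne0$ and vanishes for $l=0$. Hence
$$
J=\frac\mu2+\frac12\sum_{l\in\mathbb Z}\Big[|l|+\sqrt{l^2+4\mu^2}-2\sqrt{l^2+\mu^2}-\frac{\mu^2}{\sqrt{l^2+\mu^2}}\Big]
=\mu^2\Big(\frac12-2\ln2\Big)+\frac\mu2-\frac1{12}. \tag{26}
$$
The term in $\mu^2$ is the integral over $l$, and the constant comes from the cusp of $|l|$. The rest is exponentially small. With the same accuracy $h=\ln(2/\mu)-\gamma_E$, where $\gamma_E$ is Euler's constant. Therefore
$$
\Psi(-\mu)=-\mu^2\big(\ln2\mu+\gamma_E\big)-\frac1{12}. \tag{27}
$$

For $m\to+\infty$ it is better to sum over $k$ first, by residues. With $W=\sqrt{\nu^2+m^2}$, this gives
$$
b=2\,{\rm Re}\int\frac{d\nu}{W\sinh2\pi W}\,\frac1{Q^2+2\nu\omega+2ilW},\qquad
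\frac2\lambda=\int\frac{d\nu}{W\sinh2\pi W}, \tag{28}
$$
with a principal value at $l=0$. The weight is concentrated on $|\nu|\lesssim\sqrt m$. For $\omega$ and $l$ of order $m$ we may therefore set $\nu=0$ in the last factor of $b$, and find
$$
1+\Pi\to\frac{Q^2(Q^2+4m^2)}{Q^4+4m^2l^2}. \tag{29}
$$
The limit is not uniform for $|l|\ll m$. There, however, $\int d\omega\,|\Pi|$ is of order $m^{3/2}(1+|l|)^{-1/2}$, so this region contributes $o(m^2)$ to $J$. Equation (29) is (25) with $\omega$ and $l$ exchanged. The term of order $m^2$ in $J$ is an integral over the whole $(\omega,l)$ plane, and is thus the same as in (26). Since $m\delta'\to0$,
$$
\Psi(m)=-m^2\big(\ln2m+\gamma_E\big)+o(m^2). \tag{30}
$$

We also need $\delta_1$ in these two limits. Let $M$ be the mass of the pure model, which is the same in both phases by duality. For $m\to-\infty$ the gap is $M$, up to exponentially small terms. For $m\to+\infty$ it is the splitting due to one kink winding around the cylinder, $\delta(m;y)\simeq(q/\pi)MK_1(2\pi M)$. The exact relation between mass and coupling [17] reads, in our notation,
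$$
m^2=\frac1{\gamma^2(1-\rho/4)\,\gamma(\rho)\,\gamma(2-2\rho)}
\left[\frac{\pi\,\Gamma(z)\,M}{\sqrt3\,\Gamma(\frac13)\,\Gamma(z-\frac13)}\right]^{2+y},
\qquad \rho=\frac{4-y}3,\quad z=\frac2{2+y}. \tag{31}
$$
We expand it using the digamma identity $\psi(\frac23)-\psi(\frac13)=\pi/\sqrt3$:
$$
m^2=M^2\Big[1+y\Big(\ln\frac M2+\gamma_E+\frac\pi{2\sqrt3}\Big)+O(y^2)\Big].
$$
In both limits $\delta_1\simeq(d\delta/d|m|)\,\partial_yM$, while (10) gives $\lambda\,d\delta/d|m|=-2|m|$. Hence
$$
\lambda\,\delta_1\simeq m^2\Big(\ln\frac{|m|}2+\gamma_E+\frac\pi{2\sqrt3}\Big). \tag{32}
$$
The error is exponentially small for $m\to-\infty$, and is $O(m)$ for $m\to+\infty$.

When (32) is added to (27) or (30), both $\ln|m|$ and $\gamma_E$ cancel. This is a useful check, because the two contributions have independent origins and a scale invariant result cannot contain that logarithm. What remains is $F_1\simeq m^2\big(\pi/2\sqrt3-2\ln2\big)$, with the additional constant $-\frac1{12}$ on the negative side.

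For $\lambda\to-\infty$ we have $F_0=-\lambda^2/4$. For $\lambda\to+\infty$, equations (9) and (10) give $\lambda\simeq\sqrt m\,e^{2\pi m}$ and $F_0=m^2+O(m)$. The first two orders of (5) therefore combine into
$$
\Delta_p\simeq\frac I{4\pi^2}\ln^2(py)\quad(py\to+\infty),\qquad\qquad
\Delta_p\simeq-\frac{p^2}{4I}-\frac1{12}\quad(py\to-\infty), \tag{33}
$$
with one and the same amplitude
$$
I=\frac1y+\frac\pi{2\sqrt3}-2\ln2+O(y). \tag{34}
$$
For $q=3$ these terms give $I\approx2.0$. The exponents of high moments thus keep increasing without bound, but only as the square of a logarithm.

We finish with the distribution of the correlation function. Following Ludwig [1], let $R^{-2H(\alpha)}$ be the probability that $\langle\sigma(0)\sigma(R)\rangle\sim R^{-2\alpha}$. Then $\Delta_p$ is the minimum of $p\alpha+H(\alpha)$. Equation (20) is already a Legendre transform of this kind, and gives
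$$
\alpha=\delta(m;y),\qquad H(\alpha)=\frac{m^2}y+\Psi(m)+O(y). \tag{35}
$$
The first-order parabola extends to the impossible values $\alpha<0$. The spectrum (35) is instead supported exactly on $0<\alpha<\infty$, with
$$
H\simeq\frac I{4\pi^2}\ln^2\alpha\quad(\alpha\to0),\qquad\qquad H\simeq I\alpha^2-\frac1{12}\quad(\alpha\to\infty). \tag{36}
$$
Its minimum is at the typical exponent, which by (24) is $\alpha_0=\Delta_\sigma+y/16+y^2/64+O(y^3)$.

These two tails have a simple interpretation. A large $\alpha$ requires samples with a short correlation length $1/M$, where $M=\alpha$. Scale invariance suggests that they cost $IM^2$ per unit length of the cylinder. A small $\alpha\sim e^{-2\pi M}$ requires the dual samples, with interface tension $M$, and these should have the same cost. This argument is heuristic. It suggests that both power laws in (33), with their common amplitude, hold at any fixed $q>2$. We have derived this for the first two orders in $y$; beyond them it is a conjecture.

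\*\*\*
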